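\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\HF}{\widehat{\mathrm{HF}}}
\newcommand{\Kh}{\widetilde{\mathrm{Kh}}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Floer thin hyperbolic knots with thick Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A knot whose rational Khovanov homology is thin has thin knot Floer homology. We show that the converse fails, even for hyperbolic knots. We construct infinitely many hyperbolic knots whose knot Floer homology lies in a single $\delta$-grading, but whose Khovanov homology is not thin over any field. Each is the union of a tangle and its mirror image, and the tangle is obtained by adding a full twist to a quasi-alternating knot.
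\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology $\HFK$ and reduced Khovanov homology $\Kh$ each carry a diagonal grading $\delta$. Either group is called {\it thin} if it is supported in one $\delta$-grading, and {\it thick} otherwise. Both groups are thin for alternating knots \cite{OS-alt,Lee}, for quasi-alternating knots \cite{MO}, and for some other knots \cite{Greene,GW}. Dowlin's spectral sequence \cite{Dowlin} shows that over $\QQ$, thinness of $\Kh$ implies thinness of $\HFK$. Kotelskiy, Watson and Zibrowius \cite{KWZ-thin} showed that the two notions obey the same rules under gluing along Conway spheres. This leaves the question of whether the two notions coincide over $\QQ$. We know of no counterexample in the literature.

In this paper, we show that they differ among hyperbolic knots. Unless stated otherwise, $\HFK$ has coefficients in $\FF=\ZZ/2$ and $\Kh$ has coefficients in $\QQ$.

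\begin{theorem}
\label{thm:main}
There is a family of amphichiral knots $\{K_n\}_{n\geq 0}$ such that
\begin{enumerate}
\item $\HFK(K_n)$ is thin over $\FF$ and over $\QQ$, of dimension $9p+64p^3$, where $p=4n^2+1$,
\item $\Kh(K_n)$ is thick over every field, and
\item $K_n$ is hyperbolic.
\end{enumerate}
The knot $K_0$ is fibered of genus $9$, with Alexander polynomial
\[
\Delta_{K_0}=(t-1+t^{-1})^2-(t-2+t^{-1})^2(t^7-2+t^{-7}).
\]
\end{theorem}

The {\it thickness} of either homology is the difference between the largest and smallest $\delta$-gradings in its support. Each thickness is a lower bound for the Turaev genus \cite{CKS,Lowrance}. Since $K_0$ is amphichiral, the support of $\Kh(K_0)$ is symmetric about $0$, so its thickness is at least $2$. The K\"unneth formulas now give the following.

\begin{corollary}
The connected sum of $m$ copies of $K_0$ has thin knot Floer homology, while its Khovanov thickness and its Turaev genus are at least $2m$.
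\end{corollary}

Theorem \ref{thm:main} comes from a single tangle. The multicurve invariants of \cite{Zib-pec,KWZ-imm} assign to a tangle a collection of immersed curves in the four-punctured sphere. Each curve has a slope and is either {\it rational} or {\it special}. We review this in Subsection \ref{sub:curves}, where the remaining terms in the next statement are defined.

\begin{theorem}
\label{thm:tangle}
There is a two-string tangle $Q$ such that
\begin{enumerate}
\item the Floer multicurve of $Q$ consists of a homogeneous set of rational curves of slope $0$ and total weight $3$, and a homogeneous set of special curves of slope $\infty$ and total weight $8$, and
\item for every odd $m>0$, the filling $Q(m)$ satisfies $\dim\Kh(Q(m))>\det Q(m)$.
\end{enumerate}
\end{theorem}

To build $K_0$, we glue $Q$ to its mirror image by a map that exchanges the two slopes. A rational curve and a special curve of the same slope have no Floer homology. So only two homogeneous summands remain, and amphichirality forces them into the same grading. Two-slope configurations of this kind appear as an exceptional case in the gluing theory of \cite{KWZ-thin}.

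To find $Q$, we twist a quasi-alternating knot along an unknot $c$ chosen so that the knot becomes $S^1\times\{pt\}$ after $0$-surgery on $c$. Such circles were used by Baker and Motegi \cite{BM} to produce knots with common surgeries; see also \cite{AJLO}. For us, their role is to keep the Floer homology from growing under the twist.

\section{A twist family}

Braid words are read from bottom to top, and the generators $\sigma_j$ are positive. In $B_3$, write $a=\sigma_1$ and $b=\sigma_2$. Let $h=(ab)^3=a^2ba^2b$ be the full twist, and set
\[
\beta=b^{-1}a^{-2}b^{-2}a^{-1}=h^{-1}a^2b^{-1}a^{-1}.
\]
In $\beta$, the first two strands run in parallel. The third strand passes over both, then under both, then over both.

For $i\in\ZZ$, define a tangle $G_i$ with three bottom and three top endpoints as follows. Start with three strands and insert a cup between the first two, so that it occupies positions $2$ and $3$ out of five. Apply the braid
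\[
\sigma_1^{\,i}\cdot\sigma_4^{-1}\sigma_3^{-2}\sigma_4^{-2}\sigma_3^{-1},
\]
whose second factor is a copy of $\beta$. Then join positions $2$ and $3$ by a cap. Define $G_\infty$ by replacing $\sigma_1^i$ with a cap followed by a cup; thus $G_\infty=\beta$. For $k\in\{0,1\}$, let
\[
L_{i,k}=\text{the closure of } G_i\cdot(ab)^{3k+2},
\]
and let $c$ be the axis of the closure.

If $i$ is odd then $L_{i,k}$ is a knot, and we orient the bottom strands of $G_i$ up, up, down. The two strands of $\sigma_1^i$ are then parallel. If $i$ is even then $L_{i,k}$ has two components. In this case, and for $i=\infty$, we orient all three bottom strands up.

\begin{lemma}
\label{lem:moves}
\leavevmode
\begin{enumerate}
\item $L_{\infty,0}$ is the unknot, $L_{\infty,1}$ is the right-handed trefoil, and $L_{0,0}$ is the closure of $h^{-1}a^4b^{-1}$.
\item One oriented band move turns $L_{1,k}$ into the two-component unlink, and one turns $L_{3,k}$ into the positive Hopf link.
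\item After $0$-surgery on $c$, the knot $L_{3,k}$ is isotopic to $S^1\times\{pt\}\subset S^1\times S^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\beta(ab)^{3k+2}=h^{k-1}a^3b$, and $h^{-1}a^3b$ is conjugate to $a^{-1}b^{-1}$. The tangle $G_0$ is a vertical strand next to the tangle $Y$ obtained by closing the left strand of $\beta$. Since $(ab)^2=bab^2$, a destabilization shows that $L_{0,0}$ is the closure of $\beta b^3$. Finally, $\beta b^j$ is conjugate to $h^{-1}a^{j+1}b^{-1}$.

(2) Write $(ab)^{3k+2}=ab(ba^2b)^k\,a^{2k+1}\,b$. The two strands of $a^{2k+1}$ are oppositely oriented, and we replace this factor by a cap and a cup. These strands run in parallel through $ab(ba^2b)^k$ and through $\beta$. So the new cap slides down to the bottom of $G_i$, where it cancels the original cup. The final $b$ then cancels one crossing of $\sigma_1^i$, leaving the closure of the $2$-braid $\sigma_1^{i-1}$.

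(3) After the surgery we may isotope $G_3$ in $S^2\times I$. Consider the arc of $G_3$ joining the first and third bottom endpoints. Its highest segment passes over all three remaining strands. Swing this segment through the point at infinity of $S^2$, so that it passes under them. Reidemeister II moves now replace $\sigma_1^3$ by $\sigma_1$ and $\beta$ by $b^{-1}a^{-1}$. The arc then lies over everything and can be pulled below the cup. Hence the knot meets some level sphere once, and the light bulb trick applies.
\end{proof}

\subsection{Polynomial invariants}

Let $\Delta$, $\nabla$ and $J$ denote the Alexander, Conway and Jones polynomials.

\begin{lemma}
\label{lem:alex}
We have
\begin{align*}
\Delta(L_{3,k})&=(t-1+t^{-1})+(t-2+t^{-1})(t^{k+2}+t^{-k-2}),\\
\Delta(L_{1,1})&=t^3-t^2-t+3-t^{-1}-t^{-2}+t^{-3}.
\end{align*}
\end{lemma}

\begin{proof}
We use the Wirtinger presentation of the Alexander module. Suppose that the overstrand at a letter $\sigma_j^{\pm1}$ has label $o$. Moving up the diagram, the label $v$ of the understrand becomes $o+t^{\pm\epsilon}(v-o)$, where $\epsilon=1$ if the overstrand points up and $\epsilon=-1$ otherwise.

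Let $i$ be odd. Label the bottom strands $x,y,w$ and label the cup $y-e$. After adding a constant to all labels, we may assume $x+ty-tw=0$. The full twist then multiplies labels by $t$. The relation at the cap is
\[
x-w+(1-t)e=\gamma t\,(x-y+e),\qquad \gamma=\frac{1-(-t)^{i-1}}{1+t}.
\]
The labels at the top of $G_i$ are $-t^2e$, $u$ and $u+t^2e$, where $u=w-tx-(1-2t+2t^2)e$. One of the three closure relations is redundant, and the other two are
\[
x-w=t^{k+2}e,\qquad w=t^{k+1}\bigl(w-tx-(1-t+t^2)e\bigr).
\]
Eliminating $x$ and $y$ leaves two relations in $w$ and $e$, with determinant
\[
(1-t^{k+1}+t^{k+2})(1-t+t^{k+2})+\gamma\bigl(-t+t^{k+1}(1-t-t^2)+t^{2k+3}(1+t-t^2)\bigr).
\]
Set $\gamma=1-t$ for $i=3$ and $\gamma=0$ for $i=1$, and symmetrize.
\end{proof}

\begin{lemma}
\label{lem:jones}
\leavevmode
\begin{enumerate}
\item $\nabla(L_{4,1})=z^9+7z^7+14z^5+7z^3$, and $\det L_{i,1}=|3i-4|$ for all $i$.
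\item Up to units, the Kauffman bracket of $L_{i,1}$ is the polynomial $B_i$ determined by
\begin{align*}
B_3&=J(L_{3,1})=t^{-2}+t^{-4}-t^{-5}+t^{-6}-t^{-7},\\
B_{i+1}&=B_i-(-t)^{i-4}(t+t^3-t^4).
\end{align*}
The second line is the skein relation at a crossing of $\sigma_1^{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the Conway or the Jones skein module, write $Y=\lambda\sigma^{-1}+\mu$, where $\sigma$ generates $B_2$. The closures of $Y$ and $Y\sigma$ are those of $\beta$ and $\beta b$, namely $T(2,-5)$ and $T(2,-2)\#T(2,-3)$. These determine $\lambda$ and $\mu$. The polynomial of $L_{0,1}$ is $\lambda$ times that of the closure $E$ of $(ab)^4a$, plus $\mu$ times that of $T(3,5)$.

For the Conway polynomial, $\lambda=1+3z^2+z^4$ and $\mu=-z-z^3$, while
\[
\nabla(E)=3z+9z^3+6z^5+z^7,\qquad \nabla(T(3,5))=1+8z^2+14z^4+7z^6+z^8.
\]
Thus $\nabla(L_{0,1})=2z+9z^3+14z^5+7z^7+z^9$. For even $i$, the skein relation gives $\nabla(L_{i+2,1})=\nabla(L_{i,1})-z(1+z^2)$, and this yields $\nabla(L_{4,1})$. The determinant of $L_{i,1}$ is the absolute value of an affine function of $i$ with slope $\det L_{\infty,1}=3$. Its values at $i=3,4$ are $5,8$. This proves (1).

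For the Jones polynomial, $J(E)=-t^{7/2}-t^{11/2}$ and $J(T(3,5))=t^4+t^6-t^{10}$. We obtain $J(L_{0,1})=-t^{9/2}B_0$, where
\[
B_0=-t^2+2t-2+2t^{-1}+t^{-3}+t^{-4}-t^{-5}+t^{-6}-t^{-7}.
\]
The bracket satisfies $\langle L_{i+1,1}\rangle=A\langle L_{i,1}\rangle+A^{-1}(-A^{-3})^i\langle L_{\infty,1}\rangle$, where $t^{1/2}=A^{-2}$. The diagrams $L_{0,1}$ and $L_{\infty,1}$ have the same writhe, so this is the stated recursion. It gives the stated $B_3$. Since $B_3(1)=1$ and $B_3'(1)=0$, this polynomial is $J(L_{3,1})$ exactly.
\end{proof}

\subsection{Knot Floer homology}

Let $C$ be the knot Floer complex of a knot $K$ over $\FF[U,V]$, where $V$ raises and $U$ lowers the Alexander grading by one. We normalize $\delta$ so that $\partial$, $U$ and $V$ have degree $-1$. Let $A_s\subset C$ be the summand in Alexander grading $s$. Then
\[
H_*(A_s)\cong\FF[UV]\oplus R_s,
\]
where $R_s$ is a sum of $m_s$ cyclic torsion modules. For $S\gg0$, the map $V^{S-s}\colon H_*(A_s)\to H_*(A_S)$ is multiplication by $(UV)^{\eta_s}$ on the free parts. We use the following standard consequences of the large surgery formula \cite{OS-knot,Ras-thesis}.
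\begin{itemize}
\item $\dim\HF(S^3_N(K))=N+2\sum_s m_s$ for $N\gg0$.
\item $m_{-s}=m_s$, $\eta_{-s}=\eta_s+s$, and $\eta_s\geq\eta_{s+1}\geq 0$.
\item If $\Delta_K=\sum a_jt^j$ and $t_s=\sum_{j\geq1}j\,a_{s+j}$, then $t_s-\eta_s=\pm\chi(R_s)$ for $s\geq0$.
\end{itemize}

\begin{proposition}
\label{prop:L3}
$\HFK(L_{3,1})$ is supported in two $\delta$-gradings, in which it has dimensions $3$ and $8$.
\end{proposition}

\begin{proof}
The link $L_{0,0}$ has determinant $8$. It is quasi-alternating, because the closure of $h^{d}a^{j}b^{-1}$ is quasi-alternating for $|d|\leq1$ and $j\geq1$ \cite{Baldwin}. The resolutions of $L_{i,0}$ at a crossing of $\sigma_1^i$ are $L_{i-1,0}$ and the unknot, and $\det L_{3,0}=11$. So the determinant increases by one at each of the three steps, and $L_{3,0}$ is quasi-alternating.

By Lemma \ref{lem:moves}(2), the signature of $L_{3,0}$ is $0$ or $-2$. It is $-2$ because $11\equiv3\pmod 4$. Thus $L_{3,0}$ is thin with $\tau=1$ \cite{MO}, and its complex is the sum of the complex of the right-handed trefoil and two unit squares \cite{Petkova}. In particular, $\dim\HF(S^3_N(L_{3,0}))=N+4$ for $N\gg0$.

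View $c$ as a knot in $S^3_N(L_{3,0})$. Its $(-1)$-surgery is $S^3_{N+1}(L_{3,1})$, and its $0$-surgery is $S^3$ by Lemma \ref{lem:moves}(3). The surgery exact triangle gives
\[
\dim\HF(S^3_{N+1}(L_{3,1}))\leq (N+1)+4.
\]
Hence $\sum m_s\leq2$ for the knot $L_{3,1}$.

By Lemma \ref{lem:alex}, this knot has $(t_0,t_1,t_2,t_3)=(1,0,0,1)$. If $\eta_3>0$, then $R_{\pm1}$ and $R_{\pm2}$ are all nonzero, which is impossible. So $\eta_3=0$ and $R_{\pm3}\neq0$. It follows that all other $R_s$ vanish, that $\eta_0=1$ and $\eta_1=0$, and that $R_3$ is cyclic. Since $\chi(R_3)=\pm1$, we have $R_3\cong\FF$.

Set $M_s=H_*(A_s/VA_{s-1})$. The long exact sequence of the pair shows that for $s\geq0$, the group $M_s$ is $\FF$ if $s=1,3,4$ and is zero otherwise. Moreover, $M_3$ and $M_4$ both lie in the $\delta$-grading of $R_3$. Now consider the exact triangle
\[
M_{s+1}\xrightarrow{\ U\ }M_s\longrightarrow\HFK(L_{3,1},s)\longrightarrow M_{s+1},
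\]
whose last two maps preserve $\delta$. In Alexander gradings $4,3,2$ we find dimensions $1,2,1$, all in the $\delta$-grading of $R_3$. In Alexander gradings $1,0$ we find dimensions $1,1$, both in the $\delta$-grading of $M_1$. The negative Alexander gradings follow by symmetry. The two $\delta$-gradings have opposite parity, since $t^4$ and $t$ both have coefficient $+1$ in $\Delta(L_{3,1})$.
\end{proof}

\begin{lemma}
\label{lem:L1}
$\dim\HFK(L_{1,1})\geq13$.
\end{lemma}

\begin{proof}
Suppose not. The absolute values of the coefficients of $\Delta(L_{1,1})$ sum to $9$. Any excess in a nonzero Alexander grading would add at least $4$ to the dimension. So $\HFK(L_{1,1})$ has dimension one in Alexander gradings $2$ and $3$ and vanishes above them.

Choose a reduced model of $C$, and let $\Phi$ and $\Psi$ be the coefficients of $U$ and $V$ in $\partial$. They are differentials on $\HFK$ that respectively raise and lower the Alexander grading by one. Since $\partial^2=0$, they commute. By Lemma \ref{lem:moves}(2), the knot $L_{1,1}$ is ribbon with fusion number at most one. So $\tau=0$, and $U$ annihilates the torsion of $\mathrm{HFK}^-$ by \cite{JMZ}. Therefore $\Phi$ and $\Psi$ are both exact away from Alexander grading $0$. It follows that $\Phi\Psi$ is an isomorphism in Alexander grading $3$. But $\Psi\Phi$ vanishes there, a contradiction.
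\end{proof}

\subsection{Khovanov homology}

By the {\it degree} of a class in $\Kh$ we mean half of its quantum grading, which is the corresponding exponent of $t$ in the Jones polynomial.

\begin{proposition}
\label{prop:Kh}
For all odd $i\geq3$, we have $\dim\Kh(L_{i,1})>\det L_{i,1}$.
\end{proposition}

\begin{proof}
We use the torsion argument of \cite{AD,Sarkar}. Consider Lee's deformation of the Khovanov complex of $K=L_{3,1}$, with $X^2=T$. It is a free complex over $\QQ[X]$ whose reduction modulo $X$ computes $\Kh(K)$. Its homology is the sum of $\QQ[X]$ and a torsion module.

The band move from $K$ to the Hopf link, followed by its reverse, induces $\pm2X$ on this homology \cite{Sarkar}. The deformed homology of the Hopf link is free over $\QQ[T]$, so $X$ annihilates the torsion. Each torsion summand therefore contributes two generators to $\Kh(K)$, in adjacent degrees. The free summand contributes one generator in degree $s(K)/2$. Since $K$ has slice genus at most one, this degree is $-1$, $0$ or $1$ \cite{Ras-s}.

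By Lemma \ref{lem:jones}, $\Kh(K)$ is nonzero in degree $-2$. So it is also nonzero in degree $-1$ or $-3$, although $B_3$ has coefficient zero in both of these degrees.

Shift $\Kh(L_{i,1})$ so that its Euler characteristic is $B_i$. The third term of the skein triangle relating $L_{i,1}$ and $L_{i+1,1}$ is the homology of the trefoil. By Lemma \ref{lem:jones}(2), it lies in degrees $i-3$, $i-1$ and $i$. Hence the part of $\Kh(L_{i,1})$ in negative degrees is the same for all $i\geq3$. So $\dim\Kh(L_{i,1})$ exceeds the sum of the absolute values of the coefficients of $B_i$, which is at least $\det L_{i,1}$.
\end{proof}

\section{Gluing tangles}

Throughout this section, a tangle consists of two arcs in a ball. A {\it slope} is an isotopy class of curves in the boundary sphere that separate the four endpoints into two pairs. We identify slopes with $\QQ\cup\{\infty\}$ so that $r$ bounds a disk in the complement of the rational tangle $[r]$. The distance between slopes is $d(u/v,u'/v')=|uv'-u'v|$. The {\it filling} $T(x)$ is the union of $T$ with the rational tangle in which $x$ bounds a disk. Equivalently, it is the numerator closure of $T+[-x]$. When two tangles are glued, we compare their slopes on the common sphere.

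\subsection{Multicurves}
\label{sub:curves}

The next theorem collects the results we need. For knot Floer homology, see \cite{Zib-pec,Zib-sym,KWZ-thin}. For Khovanov homology, the gluing theorem is in \cite{KWZ-imm}, linearity of the curves over any field is in \cite{KWZ-lin}, and the $\delta$-gradings of linear curves are worked out in \cite{KWZ-thin}.

\begin{theorem}[Zibrowius; Kotelskiy--Watson--Zibrowius]
\label{thm:curves}
Let $\cH$ be $\HFK$ or $\Kh$. Each tangle has a finite collection of relatively $\delta$-graded curves. Each curve $\gamma$ has a slope $r_\gamma$ and a weight $w_\gamma>0$, and the following hold.
\begin{enumerate}
\item[(a)] The tangle $[r]$ has a single curve, of slope $r$ and weight $1$.
\item[(b)] If $T\cup T'$ is a knot, then as a relatively $\delta$-graded vector space
\[
\cH(T\cup T')\cong\bigoplus_{\gamma,\gamma'}\cH(\gamma,\gamma'),
\]
where $\gamma$ and $\gamma'$ run over the curves of $T$ and $T'$. If $r_\gamma\neq r_{\gamma'}$, then $\cH(\gamma,\gamma')$ has dimension $w_\gamma w_{\gamma'}d(r_\gamma,r_{\gamma'})$ and lies in one grading $\delta(\gamma,\gamma')$.
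\item[(c)] Let $\gamma_1,\gamma_2$ be curves of $T$ with slopes $r_1,r_2$. For a curve $\theta$ of any other slope, the difference $\delta(\gamma_1,\theta)-\delta(\gamma_2,\theta)$ depends only on the component of $\RR P^1\setminus\{r_1,r_2\}$ containing $r_\theta$. If $r_1\neq r_2$, its two values differ by one.
\end{enumerate}
If $\cH=\HFK$, then each curve is rational or special, the curve in (a) is rational, and the following also hold.
\begin{enumerate}
\item[(d)] If $T$ has a rational curve of slope $r$, then $T(r)$ has two components.
\item[(e)] Special curves have even weight. They come in pairs with the same slope, weight and $\delta$-grading.
\item[(f)] If $\gamma$ is rational, $\gamma'$ is special and $r_\gamma=r_{\gamma'}$, then $\cH(\gamma,\gamma')=0$.
\end{enumerate}
\end{theorem}

Here $\cH(\gamma,\gamma')$ has half the graded dimension of the Lagrangian Floer homology of the two curves. In the Floer case, the weight of a rational curve is the dimension of its local system, and the special curve $\mathfrak{i}_n$ has weight $2n$.

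Call a set of curves of the same slope {\it homogeneous} if the difference in (c) vanishes for any two of them. Define
\[
\|x\|_T=\sum_\gamma w_\gamma\,d(r_\gamma,x),\qquad \nu_T(x)=\frac{\|x\|_T}{d(\infty,x)}.
\]
The function $\nu_T$ extends to a convex piecewise linear function on $\RR$, with derivative $\|\infty\|_T$ for $x\gg0$. It determines the total weight of the curves of each slope. If $T(x)$ is a knot, then $\dim\cH(T(x))\geq\|x\|_T$, with equality unless $T$ has a curve of slope $x$. In the Floer case equality always holds, by (d) and (f).

\subsection{The tangle $Q$}

In this subsection and the next, $\cH=\HFK$. Let $Q$ be the tangle obtained from $L_{i,1}$ by removing a ball around $\sigma_1^i$. After passing to the mirror image if necessary, parametrize its boundary so that, up to mirroring,
\[
Q(i-4)=L_{i,1},\qquad Q(\infty)=L_{\infty,1}.
\]
In particular, $\det Q(m)=|3m+8|$ for $m\in\ZZ$. The filling $Q(x)$ has two components exactly when $x$ has even numerator.

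\begin{proof}[Proof of Theorem \ref{thm:tangle}]
Part (2) is Proposition \ref{prop:Kh}.

Since $Q(\infty)$ is a knot, all curves of slope $\infty$ are special. Their total weight $N$ is a multiple of $4$. Since $Q(\infty)$ is a trefoil, $\|\infty\|_Q=3$. So the curves of finite slope are rational by (e), and their slopes have even numerator by (d). Counted with weight, there are either three curves with even integer slopes $r_1\geq r_2\geq r_3$, or one curve whose slope has denominator $3$. In the second case, let $r_1=r_2=r_3$ be that slope. In both cases,
\[
\nu_Q(x)=N+\sum_{j=1}^3|x-r_j|.
\]

Let $P_+$ be the sum of $|r_j+1|$ over $r_j>-1$, and let $P_-$ be the same sum over $r_j<-1$. These are the dimensions that the two sets of curves contribute to $\HFK(Q(-1))$. The trefoil is thin, so by (c) each set contributes to a single $\delta$-grading, and these two gradings are different. The special curves contribute a multiple of $4$ to each grading. By Proposition \ref{prop:L3}, one of $P_\pm$ is therefore $3$ and the other is $8-N$. This rules out the case of denominator $3$, since then one of $P_\pm$ is zero and the other is prime to $3$.

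The inequality $\nu_Q(m)\geq3m+8$ for large odd $m$ says that $N+P_--P_+\geq5$. As $N+P_-+P_+=11$, we get $P_+\leq3$. This leaves three cases.
\begin{itemize}
\item $P_-=3$ and $P_+=0$. Then all $r_j=-2$, and $\nu_Q(-3)=11$.
\item $P_+=3$, with $r_1=2$ and $r_2\leq-2$. Since $4$ divides $P_-$, we have $r_3\leq-4$. Then $\nu_Q(-3)\leq\nu_Q(-1)=11$.
\item $P_+=3$, with all $r_j=0$. Then $N=8$.
\end{itemize}
Lemma \ref{lem:L1} excludes the first two. In the third, the rational curves give the $3$-dimensional summand of Proposition \ref{prop:L3} and the special curves give the $8$-dimensional summand. Hence both sets are homogeneous.
\end{proof}

Now fix $n\geq0$, and set
\[
p=4n^2+1,\qquad r=\frac{2n}{p},\qquad Q_n=Q+[r].
\]
Thus $Q_0=Q$, and $Q_n(m)=Q(m-r)$ for $m\in\ZZ$. The knot $Q_n(\infty)$ is the connected sum of a trefoil and a two-bridge knot (trivial if $n=0$), so it is alternating with determinant $3p$. The formula for the determinant of a tangle sum gives
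\begin{equation}
\label{eq:det}
\det Q_n(x)=d(\infty,x)\cdot p\,|3(x-r)+8|.
\end{equation}

\begin{lemma}
\label{lem:sum}
The curves of $Q_n$ consist of a homogeneous set of rational curves of slope $r$ and total weight $3$, and a homogeneous set of special curves of slope $\infty$ and total weight $8p$.
\end{lemma}

\begin{proof}
Let $x$ be a finite slope with denominator $q$ such that $Q_n(x)$ is a knot. This knot is the union of $Q$ and $M=[r]+[-x]$, glued so that the slopes $0$ and $\infty$ of the two tangles agree.

For large even $m$, the fillings $M(\pm m)$ are alternating Montesinos knots. Hence $\nu_M(\pm m)=pq\,|r-x\mp m|$. It follows that $\|\infty\|_M=pq$ and that $M$ has no curve of slope $\infty$. The filling $M(0)$ is a two-bridge knot of determinant $d(r,x)$. So $\|0\|_M=d(r,x)$, and any curve of $M$ of slope $0$ is special. By (b), (f) and Theorem \ref{thm:tangle},
\[
\|x\|_{Q_n}=3\,d(r,x)+8p\,d(\infty,x).
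\]
Such slopes $x$ are dense, so the slopes and total weights are as claimed. The curves of slope $r$ are rational by (e), and those of slope $\infty$ are special by (d).

The rational curves are homogeneous because $Q_n(\infty)$ is thin. Let $m$ be large and odd. Theorem \ref{thm:tangle} shows that $\HFK(Q(m-r))$ is a sum of two pieces, each in a single grading, of dimensions $3d(r,m)$ and $8p$. The rational curves of $Q_n$ contribute a piece of dimension $3d(r,m)>8p$ in a single grading, which must be the grading of the first piece. The contribution of the special curves is what remains, so it also lies in a single grading.
\end{proof}

\subsection{Floer thinness}

Identify $\partial Q_n$ with the pillowcase $(\RR^2/\ZZ^2)/\pm1$. The matrix
\[
g=\begin{pmatrix}2n&-1\\ p&-2n\end{pmatrix}\in SL_2(\ZZ)
\]
has square $-I$. It therefore defines an orientation-preserving involution of $\partial Q_n$, and this involution exchanges the slopes $r$ and $\infty$. Let $\overline{Q}_n$ be a copy of $Q_n$ with the orientation of the ball reversed, and define
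\[
K_n=Q_n\cup_g\overline{Q}_n.
\]
This is a knot because $d(r,\infty)=p$ is odd. Since $g$ is an involution, exchanging the two balls is an orientation-reversing homeomorphism of $(S^3,K_n)$. So $K_n$ is amphichiral.

\begin{proposition}
\label{prop:thin}
$\HFK(K_n)$ is supported in $\delta=0$ and has dimension $9p+64p^3$.
\end{proposition}

\begin{proof}
On the common sphere, the rational curves of $\overline{Q}_n$ have slope $\infty$ and its special curves have slope $r$. By (f), the pairings of rational curves with special curves vanish. The two sets of rational curves pair to give a summand of dimension $3\cdot3\cdot p$. The two sets of special curves give a summand of dimension $8p\cdot8p\cdot p$. Each summand lies in a single $\delta$-grading, by homogeneity.

Since $K_n$ is amphichiral, the graded dimension of $\HFK(K_n)$ is invariant under $\delta\mapsto-\delta$. The two summands have different dimensions, so both lie in $\delta=0$.
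\end{proof}

\subsection{Khovanov thickness}

In this subsection, curves and the functions $\nu$ refer to $\cH=\Kh$.

\begin{proposition}
\label{prop:thick}
$\Kh(K_n)$ is thick.
\end{proposition}

\begin{proof}
Suppose that it is thin. We claim that
\begin{equation}
\label{eq:claim}
\dim\Kh(Q_n(m))=\det Q_n(m)\qquad\text{for all large odd }m.
\end{equation}

First assume that $Q_n$ has no curve of slope $\infty$. Since $\Kh(Q_n(\infty))$ is thin, (c) shows that $\Kh(Q_n(m))$ is thin for large odd $m$. This gives \eqref{eq:claim}.

Now assume that $Q_n$ has a curve of slope $\infty$. Then $\overline{Q}_n$ has a curve $\theta$ of slope $r$ on the common sphere. Since $\Kh(K_n)$ is thin, $\delta(\gamma,\theta)$ is the same for all curves $\gamma$ of $Q_n$ with $r_\gamma\neq r$. By (c), these curves contribute to a single grading of $\Kh(Q_n(x))$ whenever $x\neq r$ is close to $r$ and $Q_n(x)$ is a knot.

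The determinant is the absolute value of the Euler characteristic with respect to $\delta$. If $w$ is the total weight of the curves of $Q_n$ of slope $r$, we conclude that
\[
\det Q_n(x)\geq\|x\|_{Q_n}-2w\,d(r,x).
\]
Divide by $d(\infty,x)$ and let $x\to r$. By \eqref{eq:det}, we get $\nu_{Q_n}(r)\leq8p$. The derivative of $\nu_{Q_n}$ is at most $\|\infty\|_{Q_n}\leq\dim\Kh(Q_n(\infty))=3p$. Hence for large odd $m$,
\[
\dim\Kh(Q_n(m))=\nu_{Q_n}(m)\leq8p+3p(m-r)=\det Q_n(m).
\]
The reverse inequality holds for every knot, so \eqref{eq:claim} follows in this case too.

Since $Q_n(m)=Q(m-r)$, the claim says that $\nu_Q(x)=3x+8$ for arbitrarily large $x$. But $\nu_Q$ is affine for $x\gg0$. So $\dim\Kh(Q(m))=3m+8=\det Q(m)$ for large odd $m$, contradicting Theorem \ref{thm:tangle}(2).
\end{proof}

\subsection{Hyperbolicity}

\begin{lemma}
\label{lem:K0}
The knot $K_0$ is hyperbolic and fibered of genus $9$. Its Alexander polynomial is the one in Theorem \ref{thm:main}.
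\end{lemma}

\begin{proof}
Let $f=\nabla(L_{4,1})$. By Lemma \ref{lem:jones}, $f=z^2(t^{7/2}-t^{-7/2})$, where $z=t^{1/2}-t^{-1/2}$. Conway's formula
\[
\nabla(T\cup T')=\nabla(T(\infty))\nabla(T'(0))+\nabla(T(0))\nabla(T'(\infty))
\]
gives
\[
\nabla(K_0)=(1+z^2)^2+f(z)f(-z)=F(z)F(-z),\qquad F=f+z^2+1.
\]
This is the stated polynomial. It is monic of degree $9$ in $t$ and $\HFK(K_0)$ is thin, so $K_0$ is fibered of genus $9$ \cite{Ni}.

The polynomial $F$ is irreducible. Indeed, modulo $2$ it is the product of the irreducible polynomials $z^2+z+1$ and $z^7+z^6+z^5+z^3+z^2+z+1$. So it suffices to exclude a factor $z^2+jz\pm1$. As $F(1)=31$ and $-F(-2)=1907$ are prime, the only candidate is $z^2+z-1$. This fails because $5$ does not divide $F(2)=1917$. Consequently, $\nabla(K_0)$ is irreducible as a polynomial in $z^2$.

Suppose that $K_0$ is a satellite with pattern $P$, companion $K'$ and winding number $\omega$. Since $K_0$ is fibered, $\omega\neq0$ and $K'$ is fibered. We have $\Delta_{K_0}(t)=\Delta_P(t)\Delta_{K'}(t^\omega)$, so $\Delta_P=1$. Both $t^9$ and $t^8$ occur in $\Delta_{K_0}$, so $\omega=\pm1$. Then $K_0$ and $K'$ have the same genus. By Schubert's genus formula, $P$ is the core of the solid torus, a contradiction. A nontrivial amphichiral knot is not a torus knot, so $K_0$ is hyperbolic.
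\end{proof}

A tangle is {\it prime} if it has no local knots and no disk separates its two arcs. It is {\it atoroidal} if its exterior contains no incompressible torus. Lickorish \cite{Lickorish} proved that a union of two prime tangles is a prime link. He also proved that the sum of a prime tangle and a rational tangle is prime, provided that each arc of the sum meets the summing disk once. The argument for tori below is standard; compare \cite{Soma}.

\begin{proposition}
\label{prop:hyp}
$K_n$ is hyperbolic for all $n$.
\end{proposition}

\begin{proof}
A local knot in $Q$ would make $K_0$ composite, and $Q$ is not rational by Theorem \ref{thm:tangle}. So $Q$ is prime. An incompressible torus in the exterior of $Q$ would remain essential in the exterior of $K_0$, so $Q$ is atoroidal. By Lickorish's theorems, $Q_n$ and $K_n$ are prime.

We apply the following argument twice. First, $S$ is the disk between $Q$ and $[r]$, and we conclude that $Q_n$ is atoroidal. Then $S=\partial Q_n$, and we conclude that the exterior of $K_n$ has no essential torus. In each case the punctured surface $S$ is incompressible, and the tangles on its two sides are atoroidal.

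Let $\Sigma$ be an essential torus that meets $S$ minimally. It is essential in the exterior of $K_n$, and $\Sigma\cap S$ is nonempty. No curve of $\Sigma\cap S$ bounds a once-punctured disk in $S$, because $K_n$ is prime. So these curves are parallel in $S$, and each encloses two punctures.

Take an outermost annulus of $\Sigma$ on one side of $S$. Together with an annulus in $S$, it bounds a region $W$ disjoint from the strands. This region is a knot exterior whose meridian is a curve of $\Sigma\cap S$. If $W$ is a solid torus, then the annulus is parallel into $S$, contrary to minimality. Otherwise $\partial W$ is incompressible in the exterior of that tangle, since its meridian is essential there. This contradicts atoroidality.

Finally, $K_n$ is nontrivial and amphichiral, so it is not a torus knot.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:thin} gives (1) over $\FF$, and Proposition \ref{prop:thick} gives (2) over $\QQ$. By the universal coefficient theorem, the $\delta$-support over $\QQ$ is contained in the $\delta$-support over any other field. This gives (1) over $\QQ$ and (2) over every field. Part (3) is Proposition \ref{prop:hyp}, and the last statement is Lemma \ref{lem:K0}. The knots are distinct because their determinants $9p+64p^3$ are distinct.
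\end{proof}

\end{document}
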